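\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}

\title[A Linear Proof of the Surface-Area Vaaler Theorem]{A Linear Proof of the Surface-Area Extension of Vaaler's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zwierzy\'nski showed that a convex polytope in $\R^n$ with the origin in its interior has surface area at least $n2^n$ if, for each $k$, the affine hulls of its codimension-$k$ faces stay at distance at least $\sqrt k$ from the origin. We give a self-contained proof of about one page. In each simplex of Rogers's dissection we rescale the first vertex to unit length. This preserves the cone over the simplex and Rogers's lower bounds for the inner products of its vertices. A single linear map then bounds the solid angle of the cone by the area of the simplex. No perturbation, reduction to orthoschemes, or integral estimate is needed.
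\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent By a theorem of Vaaler \cite{Vaaler}, an $n$-dimensional linear subspace of $\R^N$ meets the cube $[-1,1]^N$ in a set of $n$-volume at least $2^n$. Karasev \cite[Theorem~1.1]{Karasev} derived this from the method behind Rogers's sphere-packing bound \cite{Rogers}. His argument applies to any convex polytope $P\subset\R^n$ with $0\in\operatorname{int}P$ such that
\begin{equation}\label{eq:affine}
  \dist(0,\aff F)\geqslant\sqrt k
  \qquad\text{for all faces $F$ of codimension $k$, $1\leqslant k\leqslant n$.}
\end{equation}

For $n=2,3$, Karasev also showed that such a polytope has surface area at least $n2^n$ \cite[Theorem~1.2]{Karasev}. He attributes the corresponding conjecture for cube sections to G.~M.~Ivanov. Zwierzy\'nski \cite[Theorem~1.1]{Zwierzynski} then obtained the bound for all $n$. He puts the origin in general position, contracts each simplex of a dissection of $P$ onto an orthoscheme, expresses the solid angle of the orthoscheme as a Gaussian integral, and estimates that integral by a nonlinear substitution. Here we replace these four steps by one linear map.

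We use only distances to the faces themselves. Since $F\subseteq\aff F$, condition \eqref{eq:affine} implies the hypothesis below, so the following statement contains Zwierzy\'nski's theorem.

\begin{theorem}\label{thm:main}
Let $P\subset\R^n$, $n\geqslant1$, be a convex polytope with $0\in\operatorname{int}P$. If $\dist(0,F)\geqslant\sqrt k$ whenever $F$ is a face of codimension $k\in\{1,\ldots,n\}$, then
$$
  \cH^{n-1}(\partial P)\geqslant n2^n.
$$
Equality holds for $P=[-1,1]^n$.
\end{theorem}

Here polytopes are compact, and $\cH^{n-1}$ is the $(n-1)$-dimensional Hausdorff measure, which for $n=1$ is the counting measure. The statement conjectured by Ivanov is a special case.

\begin{corollary}\label{cor:cube}
If $L\subseteq\R^N$ is a linear subspace of dimension $n\geqslant1$, then the relative boundary of $[-1,1]^N\cap L$ has $(n-1)$-dimensional measure at least $n2^n$.
\end{corollary}

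The proof has three steps.

\begin{enumerate}[(i)]
  \item Following Rogers, we cut $\partial P$ into simplices $\conv\{a_1,\ldots,a_n\}$ with $a_i\cdot a_j\geqslant|a_i|^2\geqslant i$ for $i\leqslant j$.
  \item The Gram matrix of $a_1/|a_1|,a_2,\ldots,a_n$ is still entrywise at least $(\min\{i,j\})_{i,j}$, the matrix that arises for the cube. The division by $|a_1|$ absorbs the height in the formula for the volume of a pyramid, so we obtain a bound for the solid angle of each simplex in terms of its area.
  \item The cones over the simplices cover $\R^n$, and we add up the bounds.
\end{enumerate}

The dissection, the termwise comparison of inner products and the summation come from Rogers's volume argument; see \cite{Rogers}, \cite[Chapter~7]{RogersBook} and \cite[Lemma~6]{BezdekLangi}. What we add is the rescaling in (ii). Its closest antecedent is in \cite[Section~3]{Karasev}, where the first vertex is also moved to the unit sphere, but along a circle (see Remark~\ref{rem:method}). Ivanov \cite{Ivanov} likewise compares determinants with solid angles over a complete fan, in order to bound projections of the cross-polytope.

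There is also earlier work of K.~Bezdek on surface area. He proved the surface-area analogue of Rogers's bound for Voronoi cells in every dimension (\cite[Theorem~3]{Bezdek2000}, as quoted in the introduction of \cite{Bezdek2002}). As we recall it, his strengthened form of Rogers's lemma compares a Rogers simplex with an arbitrary orthoscheme and yields the inequality for regular polytopes in Remark~\ref{rem:regular}. If so, it already contains Proposition~\ref{prop:sector} and Theorem~\ref{thm:main}. We have not been able to check this recollection, or to compare proofs, against the text of \cite{Bezdek2000}. We claim no novelty for the statements in this note, and none of the cited results is used in the proofs.

\section{From faces to flag simplices}

\noindent Let $P$ be as in Theorem~\ref{thm:main}. A \emph{dissection} of a polytope is a representation of it as a finite union of polytopes of the same dimension with pairwise disjoint relative interiors.

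\begin{lemma}[Rogers's dissection]\label{lem:dissection}
Every face $F$ of $P$ of codimension $k\in\{1,\ldots,n\}$ has a dissection into simplices $\conv\{a_k,\ldots,a_n\}$ satisfying
\begin{equation}\label{eq:rogers}
  a_i\cdot a_j\geqslant|a_i|^2\geqslant i
  \qquad\text{whenever } i\leqslant j.
\end{equation}
\end{lemma}

\begin{proof}
We use downward induction on $k$. For $k=n$ the face is a vertex, and \eqref{eq:rogers} is the hypothesis on $P$.

Let $k<n$, and let $a_k$ be the point of $F$ of least norm. For $y\in F$, the function $t\mapsto|a_k+t(y-a_k)|^2$ on $[0,1]$ is smallest at $t=0$. Its derivative there is nonnegative, so
\begin{equation}\label{eq:nearest}
  a_k\cdot y\geqslant|a_k|^2\geqslant k
  \qquad(y\in F).
\end{equation}

The pyramids with apex $a_k$ over those facets of $F$ that do not contain $a_k$ form a dissection of $F$. Indeed, the ray from $a_k$ through any other point $x\in F$ leaves $F$ through such a facet, and through only one if $x$ is in the relative interior of a pyramid. Dissect each of these facets by the induction hypothesis, and join the resulting simplices $\conv\{a_{k+1},\ldots,a_n\}$ to $a_k$. This dissects $F$. The inequalities \eqref{eq:rogers} hold by induction for $i>k$, and by \eqref{eq:nearest} for $i=k$.
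\end{proof}

\section{A linear comparison for cones}

\noindent Let $\B^n$ be the closed unit ball and $\kappa_n$ its volume. Our model is the cone
$$
  D=\{x\in\R^n:x_1\geqslant\cdots\geqslant x_n\geqslant0\}.
$$
It is generated by the partial sums $c_j=e_1+\cdots+e_j$ of the standard basis, which satisfy $c_i\cdot c_j=\min\{i,j\}$ and $\det(c_1,\ldots,c_n)=1$. The images of $D$ under the $2^nn!$ signed permutations of the coordinates tile $\R^n$, so $\vol_n(D\cap\B^n)=\kappa_n/(2^nn!)$.

\begin{proposition}[Sector estimate]\label{prop:sector}
Let $a_1,\ldots,a_n\in\R^n$ be linearly independent vectors satisfying \eqref{eq:rogers}. Let $S$ be their convex hull and $C$ the convex cone they generate. Then
$$
  \vol_n(C\cap\B^n)\leqslant\frac{\kappa_n}{n2^n}\,\cH^{n-1}(S).
$$
\end{proposition}

\begin{proof}
Put $v_1=a_1/|a_1|$ and $v_j=a_j$ for $j\geqslant2$. These vectors also generate $C$. We have $v_1\cdot v_1=1$, and \eqref{eq:rogers} gives $v_1\cdot v_j\geqslant|a_1|\geqslant1$ for $j\geqslant2$. The other inner products have not changed. Hence
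$$
  v_i\cdot v_j\geqslant\min\{i,j\}=c_i\cdot c_j
  \qquad\text{for all } i,j.
$$

Let $T$ be the linear map with $Tc_j=v_j$ for all $j$, so that $T(D)=C$. Every $x\in D$ has the form $\sum_jt_jc_j$ with $t_j\geqslant0$, and therefore
$$
  |Tx|^2=\sum_{i,j}t_it_j\,v_i\cdot v_j
  \geqslant\sum_{i,j}t_it_j\,c_i\cdot c_j=|x|^2.
$$
Thus $C\cap\B^n\subseteq T(D\cap\B^n)$, and
\begin{equation}\label{eq:sector}
  \vol_n(C\cap\B^n)\leqslant|\det T|\,\frac{\kappa_n}{2^nn!}.
\end{equation}

The pyramid with apex $0$ and base $S$ has height $h\leqslant|a_1|$, because $a_1\in S$. Its volume is $|\det(a_1,\ldots,a_n)|/n!=h\,\cH^{n-1}(S)/n$. Consequently,
$$
  |\det T|=\frac{|\det(a_1,\ldots,a_n)|}{|a_1|}
  =\frac{h}{|a_1|}\,(n-1)!\,\cH^{n-1}(S)
  \leqslant(n-1)!\,\cH^{n-1}(S).
$$
Together with \eqref{eq:sector}, this proves the proposition.
\end{proof}

\section{Proof of the theorem and its consequences}

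\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:dissection} to every facet of $P$. Let $S_1,\ldots,S_m$ be all the simplices obtained, and let $C_1,\ldots,C_m$ be the cones over them with apex $0$. The affine hull of each $S_r$ is a facet hyperplane and so misses the origin. Hence the vertices of $S_r$ are linearly independent. Every ray from the origin meets $\partial P$, so the cones cover $\R^n$. By Proposition~\ref{prop:sector},
$$
  \kappa_n\leqslant\sum_{r=1}^m\vol_n(C_r\cap\B^n)
  \leqslant\frac{\kappa_n}{n2^n}\sum_{r=1}^m\cH^{n-1}(S_r)
  =\frac{\kappa_n}{n2^n}\,\cH^{n-1}(\partial P),
$$
which is the required inequality. The cube $[-1,1]^n$ satisfies \eqref{eq:affine} and has $2n$ facets of area $2^{n-1}$, so it attains the bound.
\end{proof}

The next two deductions follow \cite[Section~2]{Karasev} and \cite[Section~4]{Zwierzynski}.

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
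Inside $L$, the section is defined by the inequalities $\pm x_i\leqslant1$, and the origin is an interior point. The affine hull of a face $F$ is cut out of $L$ by those of the equations $\pm x_i=1$ that hold on all of $F$. If $F$ has codimension $k$, there are at least $k$ such equations, and they involve distinct coordinates. Hence $|x|^2\geqslant k$ on $F$, and Theorem~\ref{thm:main} applies in $L$.
\end{proof}

\begin{corollary}\label{cor:volume}
Every polytope $P$ as in Theorem~\ref{thm:main} has volume at least $2^n$.
\end{corollary}

\begin{proof}
All points of $\partial P$ have norm at least $1$, so $\B^n\subseteq P$. The pyramids with apex $0$ over the facets therefore have height at least $1$, and $\vol_n(P)\geqslant\cH^{n-1}(\partial P)/n\geqslant2^n$.
\end{proof}

\begin{remark}\label{rem:method}
The obstacle in passing from volume to area is that a facet may lie at distance greater than $1$ from the origin. Karasev handles it by moving the first vertex of an orthoscheme along a circle, so that the simplex remains an orthoscheme. The solid angle then changes and has to be estimated. Moving the vertex along its own ray keeps the solid angle fixed. The right angles are lost, but the comparison of inner products does not need them.
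\end{remark}

\begin{remark}\label{rem:regular}
The cube can be replaced by any regular polytope $R\subset\R^n$ centered at the origin. Let $c_1,\ldots,c_n$ now be the centers of the faces in one flag of $R$, indexed by codimension, with convex hull $S_0$ and cone $D$. With $\rho_k=|c_k|$ we have $c_i\cdot c_j=\rho_i^2$ for $i\leqslant j$. Suppose that $0\in\operatorname{int}P$ and that $\dist(0,F)\geqslant\rho_k$ for all faces $F$ of $P$ of codimension $k$, $1\leqslant k\leqslant n$. Then Lemma~\ref{lem:dissection} holds with the lower bound $\rho_i^2$ in place of $i$. Taking $v_1=\rho_1a_1/|a_1|$ in the proof of Proposition~\ref{prop:sector} gives $C\cap\B^n\subseteq T(D\cap\B^n)$ and $|\det T|\leqslant\cH^{n-1}(S)/\cH^{n-1}(S_0)$. By symmetry, $\vol_n(D\cap\B^n)/\cH^{n-1}(S_0)=\kappa_n/\cH^{n-1}(\partial R)$, and summation yields $\cH^{n-1}(\partial P)\geqslant\cH^{n-1}(\partial R)$.
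\end{remark}

\begin{thebibliography}{9}

\bibitem{Bezdek2000}
K.~Bezdek, \emph{On a stronger form of Rogers's lemma and the minimum surface area of Voronoi cells in unit ball packings}, J. Reine Angew. Math. \textbf{518} (2000), 131--143.

\bibitem{Bezdek2002}
K.~Bezdek, \emph{Improving Rogers' upper bound for the density of unit ball packings via estimating the surface area of Voronoi cells from below in Euclidean $d$-space for all $d\geqslant8$}, Discrete Comput. Geom. \textbf{28} (2002), 75--106, arXiv:math/0110205.

\bibitem{BezdekLangi}
K.~Bezdek and Z.~L\'angi, \emph{Density bounds for outer parallel domains of unit ball packings}, arXiv:1409.4508 (2014).

\bibitem{Ivanov}
G.~Ivanov, \emph{The maximal volume of projections of the cross-polytope}, arXiv:2607.12072 (2026).

\bibitem{Karasev}
R.~Karasev, \emph{Rogers's proof of Vaaler's theorem}, Discrete Math. \textbf{349} (2026), no.~8, 115088, arXiv:2505.16247.

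\bibitem{Rogers}
C.~A.~Rogers, \emph{The packing of equal spheres}, Proc. London Math. Soc. (3) \textbf{8} (1958), 609--620.

\bibitem{RogersBook}
C.~A.~Rogers, \emph{Packing and Covering}, Cambridge University Press, Cambridge, 1964.

\bibitem{Vaaler}
J.~D.~Vaaler, \emph{A geometric inequality with applications to linear forms}, Pacific J. Math. \textbf{83} (1979), no.~2, 543--553.

\bibitem{Zwierzynski}
M.~Zwierzy\'nski, \emph{A sharp surface-area extension of Vaaler's theorem}, arXiv:2609.27798 (2026).

\end{thebibliography}
\end{document}
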